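\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\operatorname{c}}
\newcommand{\e}{\operatorname{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{On the moments of a cotangent sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bettin evaluated the $k$-th moment of the cotangent sum $\cc_0(a/q)$ over the reduced residues $a$ modulo $q$, with an error term that saves $q^{1-\eps}$ and is uniform in $k$. He also showed that the limiting moments are $O(A^kk!)$. We deduce both results from a finite trigonometric identity and Parseval's formula, without the Estermann function or continued fractions. The error term comes out with a better dependence on $k$.
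\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the sum
\[
\cc_0(a/q):=-\sum_{m=1}^{q-1}\frac mq\cot\Big(\frac{\pi ma}{q}\Big),\qquad (a,q)=1,
\]
which arises in the Nyman--Beurling approach to the Riemann hypothesis (see~\cite{BC}). Its moments were first evaluated by Maier and Rassias~\cite{MR1}, for $a/q$ in a fixed subinterval of $(1/2,1)$. With a much shorter argument, Bettin~\cite[Theorem~1]{Bet} then treated the complete set of reduced residues and obtained
\begin{equation}\label{bet}
\frac1{\varphi(q)}\sum_{\substack{a=1\\(a,q)=1}}^{q}\cc_0(a/q)^{k}=H_kq^k+O_\eps\big(q^{k-1+\eps}(Ak\log q)^{2k}\big),
\end{equation}
where, with $d(n)$ the divisor function,
\begin{equation}\label{Hk}
H_k:=(i\pi^{2})^{-k}\sum_{\substack{n_1,\dots,n_k\in\Z\setminus\{0\}\\n_1+\cdots+n_k=0}}\frac{d(|n_1|)\cdots d(|n_k|)}{n_1\cdots n_k}.
\end{equation}
Throughout, $A$ is a sufficiently large absolute constant, not always the same one. Implied constants are absolute unless a subscript says otherwise.

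The proof of~\eqref{bet} in~\cite{Bet} uses Ishibashi's formula~\cite{Ish} and the functional equation of the Estermann function to express $\cc_0$ through the analytic continuation of $\sum_n d(n)\sin(2\pi nx)n^{-s}$ to $s=1$. This value is approximated by a finite sum, by means of a smooth partition of unity, Mellin inversion and a shift of contour. We replace all of this by an exact finite identity, and prove the following slightly stronger statement.

\begin{theorem}\label{main}
For all integers $q\geq2$, $k\geq0$ and all $\eps>0$,
\[
\frac1{\varphi(q)}\sum_{\substack{a=1\\(a,q)=1}}^{q}\cc_0(a/q)^{k}=H_kq^k+O_\eps\big(q^{k-1+\eps}(A\log q)^{2k}\big)+O\big(q^{k-1}A^kk!\big).
\]
\end{theorem}

\begin{remark}
This contains~\eqref{bet}, since $k!\leq k^{2k}$. The modulus $q=1$, for which $\cc_0=0$, is formally allowed in~\cite{Bet}. To include it one has to read $\log 2q$ for $\log q$ in~\eqref{bet}, and that case then follows from Theorem~\ref{growth} below.
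\end{remark}

The same argument gives, with no further work, the second theorem of~\cite{Bet}, found independently by Maier and Rassias~\cite{MR2}.

\begin{theorem}\label{growth}
For all $k\geq0$, $H_k=O(A^kk!)$.
\end{theorem}

Both of the original proofs rest on estimates of de la Bret\`eche and Tenenbaum~\cite{dBT} and on the metric theory of continued fractions. Continued fractions also lead to the exact order and the asymptotics of $H_{2k}$~\cite{MR3,MR4}, which we do not recover.

As in~\cite{Bet}, the two theorems determine the limiting distribution of $\cc_0$. Define $g\in L^2[0,1]$ by the Fourier series
\[
g(x):=\frac2{\pi^2}\sum_{n\geq1}\frac{d(n)\sin(2\pi nx)}{n}.
\]

\begin{corol}\label{dist}
If $f:\R\to\R$ is bounded and continuous, then
\[
\lim_{q\to\infty}\frac1{\varphi(q)}\sum_{\substack{a=1\\(a,q)=1}}^{q}f\big(\tfrac1q\cc_0(a/q)\big)=\int_0^1f(g(x))\,dx.
\]
\end{corol}

All these results come from one family of trigonometric polynomials. For integers $N\geq2$ and $r\geq1$, let $w_N(r):=\frac1N\cot\frac{\pi r}N$ if $r<N/2$ and $w_N(r):=0$ otherwise. Put
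\begin{equation}\label{defP}
P_N(x):=2\sum_{r,s\geq1}w_N(r)w_N(s)\sin(2\pi rsx).
\end{equation}

\begin{prop}\label{prop}
Let $q\geq2$ and $a\overline a\equiv1\pmod q$. For every positive multiple $N$ of $q$,
\begin{equation}\label{interp}
\tfrac1q\cc_0(a/q)=P_N(\overline a/q).
\end{equation}
Moreover, for all $N\geq2$ and $k\geq1$,
\begin{equation}\label{integral}
\int_0^1P_N(x)^k\,dx=H_k+O\big(A^kk!\,N^{-1/4}\big).
\end{equation}
\end{prop}

The point is that~\eqref{interp} is exact however large $N$ is, so the crude exponent $1/4$ in~\eqref{integral} costs nothing. We take $N=q^4$ for Theorem~\ref{main} and $N=2$ for Theorem~\ref{growth}.

We have not seen Proposition~\ref{prop} in the literature, but several ingredients are borrowed. The plan of averaging a power of a trigonometric polynomial, with $H_k$ coming from the zero frequency, is Bettin's, and so is the argument for the absolute convergence of~\eqref{Hk}. The identity~\eqref{interp} rests on Eisenstein's finite Fourier expansion of the sawtooth function (see~\cite{WZ}), which is used in~\cite{MR1} to obtain series for $\cc_0$. For~\eqref{integral} we combine a logarithmic uniform bound with a power saving in $L^2$. Such a combination appears in the lower bound for $H_{2k}$ in~\cite{MR2}, and in the work of Lemke Oliver and Soundararajan~\cite[\S4]{LS} on the moments of related sums.

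\section{Proof of Theorem~\ref{main}}

We assume Proposition~\ref{prop}, which is proved in the next section. Let $W(t):=\pi t\cot(\pi t)$ for $0\leq t\leq\frac12$ and $W(t):=0$ for $t>\frac12$. On $[0,\frac12]$ this function is smooth and decreases from $1$ to $0$. Since $w_N(r)=W(r/N)/(\pi r)$, collecting the terms of~\eqref{defP} according to the value of $rs$ gives
\begin{equation}\label{fourier}
P_N(x)=\frac1{i\pi^2}\sum_{n\neq0}\frac{d_N(|n|)}{n}\e(nx),\qquad d_N(n):=\sum_{rs=n}W\Big(\frac rN\Big)W\Big(\frac sN\Big),
\end{equation}
where $\e(x):=e^{2\pi ix}$. Note that $0\leq d_N(n)\leq d(n)$, and that $d_N(n)=0$ for $n\geq N^2$.

As $H_0=1$, we may suppose that $k\geq1$. Take $N=q^4$ and write
\[
P_N(x)^k=\sum_{|h|\leq kN^2}\gamma(h)\e(hx).
\]
By~\eqref{interp},
\begin{equation}\label{avg}
\frac1{\varphi(q)}\sum_{\substack{a=1\\(a,q)=1}}^{q}\Big(\frac{\cc_0(a/q)}q\Big)^{k}=\gamma(0)+\frac1{\varphi(q)}\sum_{0<|h|\leq kN^2}\gamma(h)R_q(h),
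\end{equation}
where $R_q(h):=\sum_a\e(h\overline a/q)=\sum_{\ell\mid(h,q)}\ell\mu(q/\ell)$ is Ramanujan's sum. By~\eqref{integral},
\[
\gamma(0)=H_k+O(A^kk!/q).
\]
To bound the other coefficients, we compare the coefficients of $\e(hx)$ on the two sides of $(P_N^k)'=kP_N'P_N^{k-1}$. With the divisor bound $d(n)\ll_\eps n^{\eps/8}$, this gives
\[
|h\gamma(h)|\leq k\max_{n<N^2}d(n)\,\bigg(\sum_{n<N^2}\frac{d(n)}n\bigg)^{k-1}\ll_\eps kq^{\eps}(A\log q)^{2k-2}.
\]
Also, writing $h=\ell m$,
\begin{equation}\label{ram}
\sum_{0<|h|\leq kN^2}\frac{|R_q(h)|}{|h|}\leq\sum_{\ell\mid q}\ \sum_{0<|m|\leq kN^2}\frac1{|m|}\ll d(q)\,k\log q.
\end{equation}
Since $d(q)/\varphi(q)\ll_\eps q^{-1+\eps}$ and $k^2\leq 4^k$, the last term of~\eqref{avg} is $O_\eps(q^{-1+2\eps}(A\log q)^{2k})$. Multiplying by $q^k$ and replacing $\eps$ by $\eps/2$, we obtain the theorem. \qed

\begin{remark}
The extension to $A_0<a/q<A_1$, with $0\leq A_0<A_1\leq1$, can be made as indicated in~\cite{Bet}. On this range $\sum_a\e(h\overline a/q)$ equals $(A_1-A_0)\varphi(q)+O(d(q))$ if $h=0$. If $h\neq0$ it is $O_\eps(q^{1/2+\eps}(h,q)^{1/2})$, by Weil's bound and completion~\cite[Corollary~11.12 and \S12.2]{IK}. Now~\eqref{ram} remains true with $(h,q)$ in place of $|R_q(h)|$, and $|\gamma(0)|\leq(A\log q)^{2k}$ by~\eqref{fourier}. Hence the left side of~\eqref{avg}, restricted to this range, equals
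\[
(A_1-A_0)H_k+O_\eps\big(q^{-1/2+\eps}(A\log q)^{2k}\big)+O(A^kk!/q).
\]
\end{remark}

\section{Proof of Proposition~\ref{prop} and Theorem~\ref{growth}}

Let $B(x):=\frac12-\{x\}$ for $x\notin\Z$, where $\{x\}$ is the fractional part, and $B(x):=0$ for $x\in\Z$. Put
\[
S_N(x):=\sum_{s\geq1}w_N(s)\sin(2\pi sx),\qquad\text{so that}\qquad P_N(x)=2\sum_{r\geq1}w_N(r)S_N(rx).
\]
We need two classical facts, the first of which is Eisenstein's formula.

\begin{lemma}\label{eis}
If $Nx\in\Z$, then $S_N(x)=B(x)$. For all real $x$, $S_N(x)\ll1$.
\end{lemma}

\begin{proof}
Let $m\in\Z$. Pairing $s$ with $N-s$ shows that $S_N(\frac mN)=\frac1{2N}\sum_{s=1}^{N-1}\cot\frac{\pi s}N\sin\frac{2\pi sm}N$. Thus, summing the identity
\[
\cot\theta\,\big(\sin(2(m+1)\theta)-\sin(2m\theta)\big)=\cos(2m\theta)+\cos(2(m+1)\theta)
\]
over $\theta=\pi s/N$, we get
\[
S_N\big(\tfrac{m+1}N\big)-S_N\big(\tfrac mN\big)=\tfrac12\big(\mathbf 1_{N\mid m}+\mathbf 1_{N\mid m+1}\big)-\tfrac1N=B\big(\tfrac{m+1}N\big)-B\big(\tfrac mN\big).
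\]
As $S_N(0)=B(0)=0$, the first claim follows. The second follows by partial summation, because $W$ is monotone and bounded, and the partial sums of $\sum_s\sin(2\pi sx)/s$ are uniformly bounded~\cite[Lemma~D.1]{MV}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $x=\overline a/q$ and $q\mid N$. In the definition of $\cc_0$, substitute $m\equiv s\overline a\pmod q$ and pair $s$ with $q-s$. This gives $\frac1q\cc_0(a/q)=2\sum_sw_q(s)B(sx)$. By Lemma~\ref{eis}, the three functions $B$, $S_q$ and $S_N$ agree at every integer multiple of $x$. Therefore
\[
\tfrac1q\cc_0(a/q)=2\sum_{s}w_q(s)S_N(sx)=2\sum_{r}w_N(r)S_q(rx)=2\sum_{r}w_N(r)S_N(rx)=P_N(x),
\]
where the second equality is an exchange of two finite sums. This is~\eqref{interp}.

We turn to~\eqref{integral} and write $I(N):=\int_0^1P_N(x)^k\,dx$. The series~\eqref{Hk} converges absolutely. Indeed, by symmetry we may suppose that $|n_k|$ is maximal; then $n_k$ is determined by the other variables and
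\[
d(|n_k|)/|n_k|\ll|n_k|^{-1/2}\leq|n_1\cdots n_{k-1}|^{-1/(2k)},
\]
while $\sum_nd(n)n^{-1-1/(2k)}<\infty$. By~\eqref{fourier}, $I(N)$ is the same series with $d_N$ in place of $d$. Since $0\leq d_N\leq d$ and $d_N\to d$ pointwise, $I(N)\to H_k$ as $N\to\infty$.

Next, $0\leq1-W(t)\ll\min(1,t)\leq t^{1/3}$, so $d(n)-d_N(n)\ll d(n)(n/N)^{1/3}$. As $\sum_n d(n)^2n^{-4/3}$ converges, Parseval's formula gives the first of the two bounds
\begin{equation}\label{norms}
\|P_N-g\|_2\ll N^{-1/3},\qquad \|P_N\|_\infty\ll\sum_{r<N}\frac1r\ll\log N.
\end{equation}
The second comes from Lemma~\ref{eis}. We now apply $|u^k-v^k|\leq k\max(|u|,|v|)^{k-1}|u-v|$ and the Cauchy--Schwarz inequality. For every $M\geq2$ we find
\[
|I(2M)-I(M)|\ll k(A\log M)^{k-1}M^{-1/3}\leq(12A)^{k-1}k!\,M^{-1/4},
\]
where the last step is $y^{k-1}\leq(k-1)!\,e^y$ with $y=\frac1{12}\log M$. Summing over $M=N,2N,4N,\dots$ gives~\eqref{integral}.
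\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth} and Corollary~\ref{dist}]
Since $H_0=1$ and $P_2=0$, Theorem~\ref{growth} is the case $N=2$ of~\eqref{integral}.

For fixed $k$, the functions $P_N^k$ tend to $g^k$ in measure by~\eqref{norms}. They are bounded in $L^2$ by~\eqref{integral}, hence uniformly integrable, and so $\int_0^1g(x)^k\,dx=H_k$. The method of moments~\cite[Theorems~30.1 and~30.2]{Bil} states that if a probability measure has moments $H_k$, and $\sum_kH_kt^k/k!$ converges for some $t\neq0$, then every sequence of probability measures whose moments tend to the $H_k$ converges weakly to it. By Theorems~\ref{main} and~\ref{growth}, this applies to the distribution of $g$ and those of $\frac1q\cc_0(a/q)$.
\end{proof}

\end{document}
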